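\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Type II blow-up for the parabolic Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct positive solutions of $u_t=d_1\Delta u+v^p$, $v_t=d_2\Delta v+u^q$ that blow up faster than the self-similar rate, for all $p,q\ge1$ on or above the Joseph-Lundgren curve. Above the curve, the domain and the blow-up points are arbitrary and we find the exact rates and profiles. The curve is the exact threshold for blow-up that is asymptotically dominated by the singular steady state.
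\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the parabolic Lane-Emden system
\begin{equation}\label{ple}
\left\{\begin{aligned}
&u_t=d_1\Delta u+v^p,\quad u>0&&\quad\mbox{in }\Omega\times(0,T),\\
&v_t=d_2\Delta v+u^q,\quad v>0&&\quad\mbox{in }\Omega\times(0,T),\\
&u=v=0&&\quad\mbox{on }\partial\Omega\times(0,T),
\end{aligned}\right.
\end{equation}
where $\Omega$ is $\R^N$ or a smooth bounded domain, $d_1,d_2>0$, $p\ge q\ge1$, $pq>1$, and the initial data are bounded. Since the work of Escobedo and Herrero \cite{eh}, \eqref{ple} has been the model problem for blow-up in reaction-diffusion systems. Its scaling exponents are
$$
\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},
$$
and a basic question is whether they dictate the blow-up rate.

\begin{definition}
A solution of \eqref{ple} with maximal existence time $T<\infty$ is of type I if
\begin{equation}\label{typeI}
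\|u(t)\|_\infty\le C(T-t)^{-\alpha/2},\qquad \|v(t)\|_\infty\le C(T-t)^{-\beta/2}
\end{equation}
for some constant $C$, and of type II otherwise.
\end{definition}

Estimate \eqref{typeI} is known under restrictions on the exponents or on the solution. To our knowledge, no solution violating it has been found when $p\ne q$. We construct such solutions in the whole range where the singular steady state is stable.

To describe that range, assume that $(p,q)$ is on or above the Sobolev hyperbola, that is,
\begin{equation}\label{sob}
\lambda_0:=\tfrac12(N-2-\alpha-\beta)\ge0 .
\end{equation}
Put
$$
h_1(\lambda)=(\alpha+\lambda)(N-2-\alpha-\lambda),\qquad h_2(\lambda)=(\beta+\lambda)(N-2-\beta-\lambda),
$$
and $H=h_1h_2$, $S_i=h_i(0)$, $K=pqS_1S_2$. The system has the singular steady state
$$
(u_s,v_s)=(k_1|x|^{-\alpha},k_2|x|^{-\beta}),\qquad d_1S_1k_1=k_2^p,\quad d_2S_2k_2=k_1^q .
$$
It also has a smooth positive radial steady state $(U,V)$ in $\R^N$ (see \cite{sz}; the coefficients $d_i$ are removed by multiplying $U$ and $V$ by constants), and we fix one. Chen, Dupaigne and Ghergu \cite{cdg} discovered that $(u_s,v_s)$ is stable exactly when $(p,q)$ is on or above the Joseph-Lundgren curve, which means
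\begin{equation}\label{jl}
H(\lambda_0)=\Big[\frac{(N-2)^2-(\alpha-\beta)^2}{4}\Big]^2\ge K .
\end{equation}
The function $H$ is increasing on $[0,\lambda_0]$ and $H(0)<K$. So, under \eqref{jl}, there is a unique $\mu\in(0,\lambda_0]$ such that $H(\mu)=K$. This number determines the blow-up rates.

\begin{theorem}\label{main}
Let $p\ge q\ge1$, $pq>1$, $d_1,d_2>0$, and assume \eqref{sob}.
\begin{enumerate}
\item[(i)] Let $N\ge11$ and let the inequality \eqref{jl} be strict. Take any distinct points $x_1,\dots,x_k\in\Omega$ and any integers $\ell_1,\dots,\ell_k>\mu/2$. For every small $T>0$ there is a solution of \eqref{ple}, with initial data in $C_c(\Omega)$, that blows up at time $T$ exactly at $x_1,\dots,x_k$. With $a_i(t)=c_i(T-t)^{\ell_i/\mu}$ for suitable $c_i>0$, it satisfies
$$
\big(a_i(t)^\alpha u,\;a_i(t)^\beta v\big)(x_i+a_i(t)y,t)\longrightarrow(U,V)(y)\quad\mbox{as }t\to T,
$$
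locally uniformly in $y\in\R^N$. Moreover, with $\ell=\max_i\ell_i$ and some $C_1,C_2>0$,
$$
\|u(t)\|_\infty\sim C_1(T-t)^{-\alpha\ell/\mu},\qquad \|v(t)\|_\infty\sim C_2(T-t)^{-\beta\ell/\mu}.
$$
\item[(ii)] Let $N\ge11$ and let equality hold in \eqref{jl}. Let $\Omega$ be $\R^N$ or a ball centered at $x_1=0$, and let $\ell$ be the least integer larger than $\mu/2$. For every small $T>0$ there is a radial solution of \eqref{ple}, with initial data in $C_c(\Omega)$, that blows up at time $T$ only at $x_1$, and
$$
\|u(t)\|_\infty=(T-t)^{-\alpha\ell/\mu+o(1)},\qquad \|v(t)\|_\infty=(T-t)^{-\beta\ell/\mu+o(1)} .
$$
\item[(iii)] If \eqref{jl} fails, there is $\eta_0>0$ with the following property. If a solution of \eqref{ple} satisfies
$$
u\le(1+\eta_0)u_s(\cdot-x_0),\qquad v\le(1+\eta_0)v_s(\cdot-x_0)
$$
near $(x_0,T)$, where $x_0\in\Omega$, then it is bounded near $(x_0,T)$.
\end{enumerate}
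The solutions in (i) and (ii) are of type II. As $x\to x_i$, both $u(x,T)$ and $\sup_{t<T}u(x,t)$ are equivalent to $u_s(x-x_i)$, and likewise for $v$.
\end{theorem}

\begin{rmk}
Thus, for $N\ge11$, some solution in $\R^N$ blows up at the origin while staying below $(1+o(1))(u_s,v_s)$ if and only if \eqref{jl} holds.
\end{rmk}

\begin{rmk}\
\begin{itemize}
\item For $d_1=d_2$, estimate \eqref{typeI} was proved for classes of solutions increasing in time by Caristi and Mitidieri \cite{cm} and Deng \cite{deng}. Under restrictions on $(p,q)$ it was proved by Andreucci, Herrero and Vel\'azquez \cite{ahv} and Fila and Souplet \cite{fs}. It is a hypothesis in the single-point blow-up theorems of \cite{souplet,mst}.
\item If $p=q$ and $d_1=d_2$, the system contains the equation $u_t=\Delta u+u^p$, and \eqref{jl} reads $p\ge p_{JL}$. Radial type II solutions of that equation are due to Herrero and Vel\'azquez \cite{hv} for $p>p_{JL}$ (see also Mizoguchi \cite{miz}), and to Seki \cite{seki} for $p=p_{JL}$, with the logarithmic correction to the rate. Collot \cite{collot} obtained one blow-up point in a general bounded domain for odd integers $p>p_{JL}$. See Matano and Merle \cite{mm} for the radial theory below $p_{JL}$, and \cite{dmwz} for a different, nonradial mechanism.
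\item For the system, Devine and Karageorgis \cite{dk} studied the asymptotics and the dynamical stability of $(U,V)$ under \eqref{jl}.
\item Our starting point is the idea of \cite{cdg}: an explicit pair of powers is a supersolution of the system linearized at $(u_s,v_s)$, and by convexity this allows one to compare solutions lying below $(u_s,v_s)$. We show that comparison persists slightly above $(u_s,v_s)$. Truncating the nonlinearity at that level gives a flow which is well posed up to the blow-up time. The same supersolutions replace the self-adjoint spectral theory used for a single equation.
\item Trapping the core between steady states and removing unstable modes by a topological argument are ideas of \cite{hv}. The approximation at successive scales follows Caffarelli \cite{caf}, and the expansion at the singular point is in the spirit of \cite{chs}.
\item We do not treat $q<1$. Part (iii) does not exclude other kinds of type II blow-up below the curve.
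\end{itemize}
\end{rmk}

When $p=q$ and $d_1=d_2$, the proof can be carried out among pairs with equal components. This gives the following statement for a single equation.

\begin{corollary}
Let $N\ge11$ and let $p>p_{JL}$ be real. Given distinct $x_1,\dots,x_k\in\Omega$ and integers $\ell_i>\mu/2$, the Dirichlet problem for $u_t=\Delta u+u^p$ in $\Omega$ has a positive solution that blows up at some time $T$ exactly at these points, with $u(x_i,t)\sim C_i(T-t)^{-2\ell_i/(\mu(p-1))}$ and $C_i>0$.
\end{corollary}

\section{Preliminary Results}

Products, quotients, absolute values, positive parts and inequalities of pairs are taken componentwise, and a scalar $c$ is identified with $(c,c)$. We write $r=|x|$, $w=(u,v)$, $w_s=(u_s,v_s)$ and $D=\operatorname{diag}(d_1,d_2)$. The substitution $w=w_s(1-z)$ turns \eqref{ple} into
\begin{equation}\label{eqz}
Lz:=D^{-1}z_t-Az=-r^{-2}\big(S_1n_p(z_2),\,S_2n_q(z_1)\big),
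\end{equation}
where $n_p(s)=(1-s)^p-1+ps\ge0$ and
$$
Az=\Big(\Delta z_1-\frac{2\alpha}r\partial_rz_1+\frac{S_1}{r^2}(pz_2-z_1),\;
\Delta z_2-\frac{2\beta}r\partial_rz_2+\frac{S_2}{r^2}(qz_1-z_2)\Big).
$$
This equation is invariant under $z\mapsto z_R$, where $z_R(x,t)=z(Rx,R^2t)$. Set
$$
Q_R=\{0<r\le R,\ -R^2\le t\le0\},\qquad \|z\|=\sup_{Q_1}\,r^{\mu+1}\max\{|z_1|,|z_2|\}.
$$

In this section $N\ge11$, and \eqref{sob} and \eqref{jl} hold. We call $\mu<\lambda_0$ the \emph{strict case} and $\mu=\lambda_0$ the \emph{critical case}. For $\lambda$ in a neighborhood of $[0,\lambda_0]$, the positive pair
$$
\Phi_\lambda=r^{-\lambda}\big(\sqrt{pS_1h_2(\lambda)},\sqrt{qS_2h_1(\lambda)}\big)
$$
satisfies
\begin{equation}\label{power}
-A\Phi_\lambda=\big(\sqrt{H(\lambda)}-\sqrt K\big)\,r^{-\lambda-2}\big(\sqrt{pS_1h_1(\lambda)},\sqrt{qS_2h_2(\lambda)}\big).
\end{equation}
In particular $A\Phi_\mu=0$. The supersolution of \cite{cdg} corresponds to $\lambda=\lambda_0$. Our first lemma shows that there is room to increase the coupling, even in the critical case.

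\begin{lemma}\label{barriers}
Let $0<\delta<\min\{1,\mu\}$, with $\mu+\delta\le\lambda_0$ in the strict case. Put $\omega(r)=r^\delta$ in the strict case and $\omega(r)=1/\log(4/r)$ in the critical case. Let $\bar A$ be obtained from $A$ by replacing the coefficients $p$ and $q$ with $p(1+\eta r^{2\delta})^{p-1}$ and $q(1+\eta r^{2\delta})^{q-1}$. There exist $\eta\in(0,1)$, $c_0>0$ and smooth radial pairs $\Phi,\Psi$ such that, for $0<r\le3$,
$$
\Phi\asymp r^{-\mu},\qquad \Psi\asymp r^{-\mu}/\omega(r),\qquad -\bar A\Phi\ge c_0r^{\delta-2}\Phi,\qquad -\bar A\Psi\ge0 .
$$
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_\mu-c\Phi_{\mu-\delta}$ with $c>0$ small. Since $H(\mu-\delta)<K$, \eqref{power} gives $-A\Phi\ge2c_0r^{\delta-2}\Phi$ for some $c_0>0$. The matrix $\bar A-A$ is $O(\eta r^{2\delta-2})$, so $\Phi$ has the required properties for small $\eta$.

In the strict case let $\Psi_0=\Phi_{\mu+\delta}$. In the critical case $H'(\mu)=0$, and we let
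$$
\Psi_0=\partial_\lambda\Phi_\lambda|_{\lambda=\mu}=\Phi_\mu\log(1/r)+O(r^{-\mu}).
$$
In both cases $-A\Psi_0\ge0$ and $(\bar A-A)\Psi_0=O(r^{\delta-2-\mu})$. Take $\Psi=\Psi_0+C\Phi$ with $C$ large.
\end{proof}

Put $\bar L=D^{-1}\partial_t-\bar A$. By a \emph{subsolution} we mean a pair $\zeta$ with $0\le\zeta\le Cr^{-\mu}$ for some $C$ and $\bar L\zeta\le0$ in the sense of distributions for $r>0$. It is required to be continuous for $r>0$, except possibly at one time, where it is right-continuous and jumps downwards. If $\zeta$ is a subsolution, so is $\zeta_R$ for $R\le1$.

Subsolutions will come from Kato's inequality. Suppose that $z=O(r^{-\mu})$ solves a linear system with the same diagonal part as $L$, whose coupling coefficients lie between $0$ and those of $\bar A$. Then $z_+$ and $|z|$ are subsolutions.

\begin{lemma}\label{comp}
Let $\zeta$ be a subsolution in $\{0<r\le\varrho(t),\ t_1\le t\le t_2\}$, where $0<\varrho\le1$ is continuous. Let $\bar\zeta\ge0$ be smooth with $\bar L\bar\zeta\ge0$. If $\zeta\le\bar\zeta$ for $t=t_1$ and for $r=\varrho(t)$, then $\zeta\le\bar\zeta$ everywhere. In particular, if $\varrho\equiv R$, $\zeta(\cdot,t_1)\le1$ and $\zeta=0$ for $r=R$, then
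\begin{equation}\label{decay}
\zeta\le C(R/r)^\mu e^{-c(t-t_1)/R^2}.
\end{equation}
\end{lemma}

\begin{proof}
For each $\epsilon>0$ we have $\zeta\le\bar\zeta+\epsilon\Psi$ near $r=0$. Away from $r=0$ the system is cooperative with bounded coefficients. The usual comparison principle, applied before and after the jump, extends the inequality to the whole region. Now let $\epsilon\to0$. For \eqref{decay}, compare $\zeta_R$ with a multiple of $e^{-ct}\Phi$.
\end{proof}

The next lemma turns the qualitative bound $O(r^{-\mu})$ into a quantitative one.

\begin{lemma}\label{smooth}
Let $0<R'<R\le1$. A subsolution with $\zeta\le r^{-\mu-2}$ in $Q_R$ satisfies $\zeta\le Cr^{-\mu}$ in $Q_{R'}$, with $C$ independent of $\zeta$.
\end{lemma}

\begin{proof}
Let $M(t)$ be the least constant such that $\zeta(\cdot,t)\le M(t)\Phi$ for $0<r\le R$. The function $M$ is bounded. Let $t_1<t_2$ and $\varrho<R$. Since $r^{\delta-2}\ge1/\varrho$ for $r\le\varrho$, Lemma \ref{comp} gives
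$$
\zeta\le\big(M(t_1)e^{-c(t-t_1)/\varrho}+C\varrho^{-2}\big)\Phi\quad\mbox{for }r\le\varrho,\ t\ge t_1 .
$$
For $r\ge\varrho$ this holds by assumption. Taking for $\varrho$ a small multiple of $t_2-t_1$, we get
$$
M(t_2)\le\tfrac18M(t_1)+C(t_2-t_1)^{-2}.
$$
Iteration along the times $-R^2+2^{-j}(t+R^2)$ yields $M(t)\le C(t+R^2)^{-2}$.
\end{proof}

We turn to the regular steady states. Let $W=(U,V)$, $W_a(x)=(a^{-\alpha}U,a^{-\beta}V)(x/a)$ and $Z=1-W/w_s$, so that $W_a$ corresponds to $z=Z(r/a)$. By \cite[Theorem 1.2(i)]{cdg}, under the present assumptions every smooth positive radial steady state lies strictly below $w_s$. Hence $0<Z<1$. Results like the following one are in \cite{dk}; we include a short proof.

\begin{lemma}\label{steady}
$Z$ is decreasing, and $Z=O(r^{-\mu'})$ as $r\to\infty$ for every $\mu'<\mu$. In the strict case, $Z\sim c_W\Phi_\mu$ as $r\to\infty$, with $c_W>0$.
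\end{lemma}

\begin{proof}
By scaling and \eqref{decay}, a bounded stationary pair $\zeta\ge0$ with $A\zeta\ge0$ in a punctured ball is zero if it vanishes on the boundary sphere.

Let $a<1$ and $\phi=W_a-W$, so that $\phi(0)>0$. Applying the above to $\zeta=\phi_+/w_s$, we see that there is no radius at which both components of $\phi$ are nonpositive. Suppose that $\phi_1$ is the first component to vanish. As long as $\phi_2>0$ we have $\Delta\phi_1<0$, so $\phi_1$ is strictly decreasing. Hence $\phi_2$ cannot have a first zero, and $\phi_1$ decreases to a negative limit. This contradicts $\phi(\infty)=0$. The same argument applies to $\phi_2$. So $\phi>0$, which means that $Z$ is decreasing.

In the variable $\log r$, $Z$ solves an autonomous system, and its limit $z\in[0,1)^2$ is an equilibrium. Thus $1-z_1=(1-z_2)^p$ and $1-z_2=(1-z_1)^q$, and therefore $z=0$. By \eqref{roots} below, this equilibrium has one positive eigenvalue and three negative ones. The largest negative one is $-\mu$, and it is simple in the strict case. The stable manifold theorem gives the decay, and $Z=c_W\Phi_\mu+o(r^{-\mu})$ in the strict case. Finally, $AZ\ge0$ by \eqref{eqz}. If $c_W\le0$, the first observation would give $(Z-\epsilon\Phi_\mu)_+=0$ for all $\epsilon>0$, which is absurd.
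\end{proof}

\subsection{Expansion at the singular point.}
Put $m=(N-2)/2$ and $g=(\alpha-\beta)/2$. The equation $Az=0$ has a nonzero solution $r^sY(x/r)$, with $Y$ an $\R^2$-valued spherical harmonic of degree $n$, exactly when $y=s+\lambda_0$ solves
\begin{equation}\label{roots}
\big((m+n-g)^2-y^2\big)\big((m+n+g)^2-y^2\big)=K .
\end{equation}
We then call $s$ an \emph{exponent}. For $n=0$ the left-hand side is $H(-s)$. By \eqref{jl}, the roots $\pm y_n^-,\pm y_n^+$ of \eqref{roots} are real, with
$$
0\le y_n^-<m+n-g\le m+n+g<y_n^+ .
$$
Also $y_n^-\to\infty$, so the exponents form a discrete set and have finite multiplicity. We have $y_0^-=\lambda_0-\mu$ and $y_0^+>\lambda_0$. In the critical case $(y_0^+)^2=2m^2+2g^2$.

Let $\cE_s$ be the space of finite sums of terms $r^{s'}(\log r)^iY(x/r)$ that have $s'<s$ and are $O(r^{-\mu})$ as $r\to0$. On each spherical harmonic, $r^2A$ has constant coefficients in $\log r$. Hence $\cE_s\cap\ker A$ is finite dimensional, and there is a linear map $A^{-1}:\cE_s\to\cE_{s+2}$ with $AA^{-1}=I$. This map raises each power of $r$ by $2$, and it creates logarithms only when the new power is an exponent for the same harmonic.

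We define
$$
\cP_\sigma=\Big\{\Pi=\sum_{k\ge0}t^k\pi_k(x):\ \pi_k\in\cE_{\sigma-2k},\ L\Pi=0\Big\}.
$$
Here $\pi_k=0$ for large $k$, and $\pi_{k+1}$ determines $\pi_k$ modulo $\ker A$. So $\cP_\sigma$ is finite dimensional. It is invariant under scaling, and all its monomials have parabolic degree less than $\sigma$. Hence there is $\sigma'<\sigma$ such that
\begin{equation}\label{expand}
\|\Pi_\theta\|\ge c\,\theta^{\sigma'}\|\Pi\|\qquad\mbox{for }\Pi\in\cP_\sigma,\ 0<\theta\le1 .
\end{equation}
The element that will drive the blow-up is
\begin{equation}\label{Pl}
P^\ell=\sum_{k=0}^\ell(-t)^{\ell-k}f_k,\qquad f_0=\Phi_\mu,\quad f_{k+1}=-(\ell-k)A^{-1}D^{-1}f_k .
\end{equation}
Each $f_k$ is $r^{2k-\mu}$ times a polynomial in $\log r$, and $P^\ell\in\cP_\sigma$ for $\sigma>2\ell-\mu$.

We say that $\sigma>0$ is \emph{admissible} if none of $\sigma,\sigma-2,\sigma-4,\dots$ is an exponent.

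\begin{prop}\label{taylor}
Let $\sigma$ be admissible. Suppose that $L\phi=0$, $\phi=O(r^{-\mu})$ and $|\phi|\le r^{-\mu-1}$ in $Q_{1/2}$. Then there is $\Pi\in\cP_\sigma$, radial if $\phi$ is radial, such that
$$
\|\Pi\|\le C,\qquad \|(\phi-\Pi)_\theta\|\le C\theta^\sigma\quad\mbox{for }0<\theta\le1/4,
$$
with $C$ independent of $\phi$ and $\theta$.
\end{prop}

\begin{proof}
\emph{Step 1: $|\partial_t^k\phi|\le C_kr^{-\mu}$ in $Q_{1/4}$ for all $k$.} For $k=0$ this is Lemma \ref{smooth}. Interior estimates at scale $r$ then give $|\phi_t|\le Cr^{-\mu-2}$ in a slightly smaller cylinder. The backward difference quotients of $\phi$ in time are solutions. Each of them is $O(r^{-\mu})$, and they are uniformly bounded by $Cr^{-\mu-2}$. By Lemma \ref{smooth} they are uniformly bounded by $Cr^{-\mu}$, and so is $\phi_t$. We repeat the argument, shrinking the cylinder a little each time.

\emph{Step 2.} Let $s>-\mu$ not be an exponent, and suppose that $|\psi|\le r^{-\mu}$ and $|A\psi|\le r^{s-2}$ for $0<r\le1/4$. We claim that
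$$
|\psi-h|\le Cr^s\quad\mbox{for some }h\in\cE_s\cap\ker A\mbox{ with }\|h\|\le C .
$$

Choose $n_0$ so large that, with $\Lambda=n_0(n_0+N-2)$, the pairs $r^s(1,1)$ and $r^{-\mu-1}(1,1)$ are strict supersolutions of $-A+\Lambda r^{-2}$. The components of $\psi$ of degree less than $n_0$ solve ordinary differential systems. As $s$ is not an exponent, variation of constants provides particular solutions bounded by $Cr^s$. What remains of these components lies in a fixed finite dimensional subspace of $\ker A$ and is bounded by $Cr^{-\mu}$. Let $h$ be the sum of its terms with exponent less than $s$. The other terms are bounded by $Cr^s$.

Let $M_i(r)$ be the $L^2(S^{N-1})$ norm of the part of $\psi_i(r\,\cdot)$ of degree at least $n_0$. Then $M=(M_1,M_2)$ satisfies $M\le Cr^{-\mu}$ and, in the weak sense, $(-A+\Lambda r^{-2})M\le Cr^{s-2}$. Comparing $M$ with $C'r^s+\epsilon r^{-\mu-1}$ and letting $\epsilon\to0$, we get $M\le C'r^s$. So the claim holds in $L^2(S^{N-1})$. Local elliptic estimates on dyadic annuli make it pointwise.

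\emph{Step 3.} The pairs $\phi^{k}=\partial_t^k\phi(\cdot,0)$ satisfy $A\phi^{k}=D^{-1}\phi^{k+1}$. Let $k_0$ be the least integer with $\sigma-2k_0<-\mu$, and put $\pi_{k_0}=0$. By downward induction we find $\pi_k\in\cE_{\sigma-2k}$, in a bounded subset of a fixed finite dimensional space, such that
$$
A\pi_k=D^{-1}\pi_{k+1},\qquad|\phi^k-\pi_k|\le Cr^{\sigma-2k}.
$$
Indeed, we apply Step 2 to $\phi^k-A^{-1}D^{-1}\pi_{k+1}$ with $s=\sigma-2k$, and set $\pi_k=A^{-1}D^{-1}\pi_{k+1}+h$. Then $\Pi=\sum_{k<k_0}t^k\pi_k/k!$ belongs to $\cP_\sigma$. Taylor's formula in $t$ gives
$$
|\phi-\Pi|\le C\sum_{k<k_0}|t|^kr^{\sigma-2k}+C|t|^{k_0}r^{-\mu}\quad\mbox{in }Q_{1/4}.
$$
The estimate follows, since $\sigma-2k>-\mu$ for $k<k_0$ and $2k_0-\mu>\sigma$. If $\phi$ is radial, we average $\Pi$ over rotations.
\end{proof}

\section{Proof of Theorem \ref{main}}

The initial data will be selected by means of an elementary topological fact.

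\begin{lemma}\label{shoot}
Let $\cK_{-1}$ be the closed unit ball of a finite dimensional normed space $X$, and let $\Theta:X\to X$ be linear with $\|\Theta\xi\|\ge3\|\xi\|$. For $j\ge0$ let $\xi_j:\cK_{j-1}\to X$ be continuous, where $\cK_j=\{b\in\cK_{j-1}:\|\xi_j(b)\|\le1\}$. Assume that
$$
\|\xi_0(b)-b\|\le\tfrac12\ \mbox{ on }\cK_{-1},\qquad\|\xi_{j+1}-\Theta\xi_j\|\le1\ \mbox{ on }\cK_j .
$$
Then $\bigcap_j\cK_j$ is not empty.
\end{lemma}

\begin{proof}
Extend $\xi_{j+1}-\Theta\xi_j$ to a continuous map $G_j:\cK_{-1}\to\cK_{-1}$. By Brouwer's theorem, the map $b\mapsto b-\xi_0(b)-\sum_{i\ge0}\Theta^{-i-1}G_i(b)$ has a fixed point $b\in\cK_{-1}$. By induction, $\xi_j(b)=-\sum_{i\ge0}\Theta^{-i-1}G_{i+j}(b)$, which has norm at most $1/2$.
\end{proof}

We prove (i) and (ii) together. By scaling, we may assume that the balls $B_5(x_i)$ are disjoint and contained in $\Omega$. We shift the time interval to $[-T,0]$, with $T<1$, and write $\tau=-t$. Fix $\delta$ and $\eta$ as in Lemma \ref{barriers}, with $2\delta<2\ell_i-\mu$ for all $i$. When working near one point $x_i$, we take it as the origin and drop the index $i$.

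Let $P=P^\ell$, $\sigma_0=2\ell-\mu$ and $\vartheta=1/(\mu+4)$. Choose $\sigma_-\in(2\delta,\sigma_0)$ such that
$$
\sigma_+:=\sigma_-+\delta\vartheta(\sigma_--2\delta)>\sigma_0,
$$
and then an admissible $\sigma\in(\sigma_0,\sigma_+)$. Note that $\|P_R\|\le CR^{\sigma_-}$ for $R\le1$. We define two spaces $\cV\subset\cP$ and a number $\nu<\sigma$ as follows.

In the strict case, $\cV=\cP=\cP_\sigma$ and $\max\{\sigma_0,\sigma'\}<\nu<\sigma$, with $\sigma'$ as in \eqref{expand}.

In the critical case all functions are taken radial. We have $2\ell<\sqrt2\,m\le y_0^+$. Indeed, $\mu<m$, so $2\ell<m+2\le\sqrt2\,m$ if $N\ge12$, while $2\ell\le6<\sqrt2\,m$ if $N=11$. Taking $\sigma$ close to $\sigma_0$, there is thus no radial exponent in $(-\mu,\sigma]$. Consequently $P^0,\dots,P^\ell$ contain no logarithm, and they form a basis of the space $\cP$ of radial elements of $\cP_\sigma$. We let $\cV$ be the span of $P^0,\dots,P^{\ell-1}$ and $\nu=\sigma_0$. Then $P_R=R^\nu P$.

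In both cases, for all small $\theta>0$,
\begin{equation}\label{Theta}
\Theta\xi:=\theta^{-\nu}\xi_\theta\quad\mbox{satisfies}\quad\|\Theta\xi\|\ge3\|\xi\|\quad\mbox{on }\cV .
\end{equation}

\subsection{The truncated system.}
Let $\bar w$ be a smooth positive pair on $\overline\Omega\setminus\{x_1,\dots,x_k\}$, equal to $(1+\eta r^{2\delta})w_s$ in each $B_3(x_i)$ and constant outside the balls $B_4(x_i)$. With $F(u,v)=(v^p,u^q)$, consider
\begin{equation}\label{trunc}
w_t=D\Delta w+F(\min\{w,\bar w\})\ \mbox{ in }\Omega\times(-T,0],\qquad w=0\ \mbox{ on }\partial\Omega .
\end{equation}
Let $\eps,\kappa\in(0,1)$. At each point choose $b\in\cV$ with $\|b\|\le1$, and put $\Gamma=\kappa(P+\eps b)$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ in $B_2$ and supported in $B_3$. We prescribe
$$
w(\cdot,-T)=\chi\min\big\{w_s(1-\Gamma(\cdot,-T))_+,\ \bar w\big\}\quad\mbox{in each }B_3(x_i),
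$$
and $w(\cdot,-T)=0$ elsewhere.

Near each point, $F(\bar w)\le-CD\Delta w_s$, and this function is integrable. So monotone iteration in Duhamel's formula gives a solution with $0\le w\le C\bar w$, continuous away from the points.

This solution is unique in its class and depends continuously on $b$. To see this, extend $w_s\Phi$ from the balls $B_3(x_i)$ to a smooth positive pair $\hat\Phi$, constant outside the balls $B_4(x_i)$. By Lemma \ref{barriers}, $e^{Ct}\hat\Phi$ is a supersolution of $\partial_t-D\Delta-F'(\bar w)$ for large $C$. If $w,w'$ correspond to $b,b'$, then $|w-w'|$ satisfies the opposite inequality, is $o(\hat\Phi)$ at the points, and is bounded away from them. Hence
\begin{equation}\label{lip}
|w-w'|\le C\max_i\|b_i-b_i'\|\,\hat\Phi .
\end{equation}

Near each point we define $z$ on all of $Q_1$ by
$$
z=\Gamma\ \mbox{ for }-1\le t<-T,\qquad z=1-w/w_s\ \mbox{ for }-T\le t\le0 .
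$$
For $t<-T$ we have $Lz=0$. At $t=-T$, each component of $z$ is projected onto $[-\eta r^{2\delta},1]$. For $t>-T$, $z$ solves \eqref{eqz} with $(1-s)^p$ replaced by $(1-\max\{s,-\eta r^{2\delta}\})^p$, and likewise for $q$. It follows that $|z|$ is a subsolution. For $t\ge-T$, so are the positive and negative parts of $z-Z(r/a)$. It also follows that
\begin{equation}\label{quad}
|Lz|\le Cr^{-2-2\delta}(z_1^2+z_2^2)\quad\mbox{for }t\ne-T .
\end{equation}

Away from the points, the initial data are uniformly Lipschitz and the source in \eqref{trunc} is bounded. So $w(\cdot,t)-w(\cdot,-T)\to0$ there as $T\to0$, uniformly in $b$ and $t$. Near the points we have $r^{\mu+1}|z-\Gamma|\le Cr$. Moreover $|\Gamma|\le C\kappa r^{-\mu}$, so the projection acts only where $r^{\mu+2\delta}\le C\kappa$. Therefore, if $\kappa$ is small and $T\le T_0(\kappa)$, which we assume from now on, then for all $b$
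\begin{equation}\label{start}
\|z-\Gamma\|\le C\kappa^{1+\vartheta},\qquad w<\bar w\ \mbox{ outside }\textstyle\bigcup_iB_1(x_i).
\end{equation}

We now show that $z$ is close to a solution of the linear equation at every scale where it is small.

\begin{prop}\label{approx}
There are $r_0,C>0$, independent of $\eps,\kappa,T,b$, with the following property. Let $R\le1$ and $M=\|z_R\|$, and assume that $r_*:=(MR^{-2\delta})^\vartheta\le r_0$. Then there is $\phi=O(r^{-\mu})$ with $L\phi=0$ and
$$
r^{\mu+1}|z_R-\phi|\le CM\omega(r_*)\quad\mbox{in }Q_{1/2}.
$$
\end{prop}

\begin{proof}
By Lemma \ref{smooth}, $|z_R|\le CMr^{-\mu}$ in $Q_{3/4}$. Solve $L\phi=0$ in $Q_{1/2}$ with $\phi=z_R$ for $t=-1/4$ and for $r=1/2$. Exhaustion by annuli, with $\Phi$ as a barrier, gives a solution with $|\phi|\le CMr^{-\mu}$. It is radial if $z$ is. Since $r\le C\omega(r)$, the required estimate holds for $r\le r_*$.

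For $r\ge r_*$ we have $|z_R|\le Cr_*^2(Rr)^{2\delta}$, so $z_R$ has no jump there if $r_0$ is small. By \eqref{quad},
$$
|Lz_R|\le CMr_*^{\mu+4}r^{-2\mu-2-2\delta}\le CMr_*\,r^{\delta-2}\Phi\quad\mbox{for }r_*\le r\le1/2 .
$$
On $r=r_*$ we have $|z_R-\phi|\le CM\omega(r_*)\Psi$. Comparison in the annulus gives
$$
|z_R-\phi|\le CM\big(r_*\Phi+\omega(r_*)\Psi\big).
$$
This concludes the proof, since $r^{\mu+1}\Psi$ is bounded.
\end{proof}

Next we choose $b$ so that $z$ follows $P$ at all scales.

\begin{prop}\label{select}
There is $\theta\in(0,1/4)$ such that the following holds, with $R_j=\theta^j$. For every $\eps\in(0,1)$ and all sufficiently small $\kappa$, one can choose $b_1,\dots,b_k$ so that, near each point and for all $j\ge0$,
\begin{equation}\label{all}
\|z_{R_j}-\kappa_jP_{R_j}\|\le2\eps\kappa_jR_j^\nu,\qquad\|z_{R_j}\|\le C\kappa R_j^{\sigma_-} .
\end{equation}
Here $\kappa_j=\kappa$ in the strict case. In the critical case $\kappa_j>0$ and $\kappa_{j+1}/\kappa_j\to1$.
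\end{prop}

\begin{proof}
Fix a linear projection $\pi$ onto $\cP$ that is bounded for $\|\cdot\|$. Write $z^j=z_{R_j}$ and $E_j=\|z^j-\pi z^j\|$.

Suppose that Proposition \ref{approx} applies at scale $R_j$. Let $\phi$ be the solution it provides, and let $\Delta_j$ be its error bound. We apply Proposition \ref{taylor} to $\phi-\pi z^j$ and obtain $\Pi\in\cP$ with $\|\Pi\|\le C(E_j+\Delta_j)$ and
$$
\|z^{j+1}-(\pi z^j+\Pi)_\theta\|\le C\theta^\sigma(E_j+\Delta_j)+\theta^{-\mu-1}\Delta_j .
$$
Since $\nu<\sigma$, we can fix $\theta$ so small that \eqref{Theta} holds, $2\theta^{\sigma_0}\le\theta^{\sigma_-}$, and
\begin{equation}\label{step}
E_{j+1}\le\tfrac14\theta^\nu E_j+C\Delta_j,\qquad\|\pi z^{j+1}-(\pi z^j)_\theta\|\le C(E_j+\Delta_j).
\end{equation}
From here on constants may depend on $\theta$, but not on $j$, $\eps$ or $\kappa$.

Define $\kappa_j$, $\xi_j\in\cV$ and $e_j$ by
$$
\pi z^j=\kappa_j\big(P_{R_j}+\eps R_j^\nu\xi_j\big),\qquad E_j=e_j\kappa_jR_j^\nu .
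$$
In the strict case we impose $\kappa_j=\kappa$. In the critical case $\cP=\R P\oplus\cV$, so these quantities are well defined as long as $\kappa_j>0$. By \eqref{lip}, they are continuous in $(b_1,\dots,b_k)$. Let $\iota\in(0,\eps)$ be small, and consider the conditions
\begin{equation}\label{ind}
0<\kappa_j\le2^{j+1}\kappa,\qquad e_j\le\iota .
\end{equation}
By \eqref{start}, for small $\kappa$ they hold when $j=0$, and $\|\xi_0-b\|\le1/2$.

Assume \eqref{ind} and $\|\xi_j\|\le1$. Then \eqref{all} holds for this $j$. For small $\kappa$, Proposition \ref{approx} applies and gives $\Delta_j\le\iota_j\kappa_jR_j^\nu$, where
$$
\iota_j=C\kappa^{\delta\vartheta}R_j^{\sigma_+-\nu}\qquad\mbox{or}\qquad\iota_j=C\omega\big((C\kappa R_j^{\sigma_--2\delta})^\vartheta\big)
$$
in the strict and the critical case respectively. In the latter we used $\|z^j\|\le C\kappa_jR_j^\nu$. Observe that $\iota_j\to0$ as $j\to\infty$, and that $\sup_j\iota_j\to0$ as $\kappa\to0$. With $\chi_j=\kappa_{j+1}/\kappa_j$, \eqref{step} yields
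\begin{equation}\label{rec}
\begin{gathered}
\chi_je_{j+1}\le\tfrac14e_j+C\iota_j,\\
|\chi_j-1|+\eps\|\chi_j\xi_{j+1}-\Theta\xi_j\|\le C(e_j+\iota_j).
\end{gathered}
\end{equation}
Choose $\iota$ small in terms of $\eps$, and then $\kappa$ small. Then $1/2\le\chi_j\le2$, conditions \eqref{ind} hold for $j+1$, and $\|\xi_{j+1}-\Theta\xi_j\|\le1$.

We apply Lemma \ref{shoot} in the product of the $k$ spaces $\cV$, with the maximum norm. It provides $b_1,\dots,b_k$ for which $\|\xi_j\|\le1$ for all $j$ and at every point. Hence \eqref{all} holds for all $j$. Finally, \eqref{rec} gives $e_j\to0$, and then $\chi_j\to1$.
\end{proof}

\subsection{Removing the truncation.}
In the critical case let $\gamma=0$. In the strict case fix $\gamma>0$ so small that
$$
\gamma<\frac{\nu-\sigma_0}2,\qquad\frac12+\gamma<\frac\ell\mu,\qquad\frac{\sigma_-+\mu+1}{1+2\gamma}\ge2\delta+\mu+1 .
$$
Define the inner region
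$$
\cI=\{0<r\le\varrho(t),\ -1\le t<0\},\qquad\varrho(t)=c_*\tau^{1/2+\gamma}.
$$
We fix $c_*\in(0,1)$ so small that $P\ge\frac12\tau^\ell\Phi_\mu$ in $\cI$. This is possible by \eqref{Pl}: logarithms occur only in the strict case, and then $r^2/\tau\le r^{4\gamma/(1+2\gamma)}$ in $\cI$. For the same reason, in the strict case $P=(1+o(1))\tau^\ell\Phi_\mu$ in $\cI$ as $\tau\to0$.

Let $\rho=\max\{r,\sqrt\tau\}$, and let $j$ be such that $R_{j+1}<\rho\le R_j$. By \eqref{all},
\begin{equation}\label{point}
|z-\kappa_jP|\le C\eps\kappa_j\rho^\nu(\rho/r)^{\mu+1},\qquad|z|\le C\kappa\rho^{\sigma_-}(\rho/r)^{\mu+1}.
\end{equation}
For $\varrho/2\le r\le\varrho$, the first bound is at most $C\eps\tau^{(\nu-\sigma_0)/2-\gamma}\kappa_j\tau^\ell\Phi_\mu$. We can thus fix $\eps$ so small that
\begin{equation}\label{lateral}
z\ge\tfrac14\kappa_j\tau^\ell\Phi_\mu\ \mbox{ on }r=\varrho(t),\qquad z(\cdot,-1)\ge\tfrac14\kappa\Phi_\mu\ \mbox{ for }r\le c_* .
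\end{equation}
The second inequality uses $z(\cdot,-1)=\Gamma(\cdot,-1)$ and $|b|\le Cr^{-\mu}$. In the strict case we also have
\begin{equation}\label{match}
z=(1+o(1))\kappa\tau^\ell\Phi_\mu\quad\mbox{for }\varrho/2\le r\le\varrho,\mbox{ as }\tau\to0 .
\end{equation}
Outside $\cI$ we have $\rho\le Cr^{1/(1+2\gamma)}$. For small $\kappa$, \eqref{point} gives
\begin{equation}\label{outer}
|z|\le C\kappa r^{2\delta}<\eta r^{2\delta}\quad\mbox{in }Q_1\setminus\cI .
\end{equation}
Together with \eqref{start}, this shows that $w<\bar w$ outside the inner regions.

Inside $\cI$ we use Lemma \ref{comp} twice. First we apply it to $(c\Phi_\mu-\Gamma)_+$ for $-1\le t\le-T$, with $c>0$ small. By \eqref{lateral}, we get $z(\cdot,-T)\ge\min\{1,c\Phi_\mu\}$ for $r\le\varrho(-T)$. In particular $w(\cdot,-T)$ vanishes near the points, and it belongs to $C_c(\Omega)$.

Next, fix $t_1\in(-T,0)$. By Lemma \ref{steady} and \eqref{lateral}, there is $a_*(t_1)>0$ such that, for $a\le a_*(t_1)$, we have $Z(r/a)\le z$ on $\cI\cap\{t=-T\}$ and on $\{r=\varrho(t),\ -T\le t\le t_1\}$. Applying Lemma \ref{comp} to $(Z(r/a)-z)_+$, we obtain for $t_1\le t_0<0$ and $a\le a_*(t_1)$:
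\begin{equation}\label{trap}
\begin{gathered}
\mbox{if }Z(r/a)\le z\mbox{ on }\{r=\varrho(t),\ t_1<t\le t_0\},\\
\mbox{then }w\le W_a\mbox{ in }\cI\cap\{-T\le t\le t_0\}.
\end{gathered}
\end{equation}
The hypothesis is empty when $t_0=t_1$. Since $t_1$ is arbitrary, $w<w_s$ in $\cI$, and $w$ is bounded on $[-T,t_1]$ for each $t_1<0$.

So the truncation is never active, and the singularities at the points are removable for $t<0$. Hence $w$ is a classical solution of \eqref{ple} on $(-T,0)$, positive by the strong maximum principle. The bounds $w\le\bar w$ and \eqref{outer} show that it blows up at $t=0$ exactly at $x_1,\dots,x_k$. They also give the last assertion of the theorem.

\subsection{The blow-up rates.}
\emph{The strict case.} Let $a(t)=(\kappa\tau^\ell/c_W)^{1/\mu}$. This function is decreasing, and $a(t)=o(\varrho(t))$. Fix $\Lambda>1$. By \eqref{match} and Lemma \ref{steady}, there is $t_1<0$ such that
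\begin{equation}\label{sand}
Z\Big(\frac{\Lambda r}{a(t)}\Big)\le z\le Z\Big(\frac r{\Lambda a(t)}\Big)\quad\mbox{for }\varrho/2\le r\le\varrho,\ t_1\le t<0 .
\end{equation}
Let $t_0=-\tau_0$ be close to $0$, and put $a_0=a(t_0)$, $\varrho_0=\varrho(t_0)$. Since $Z$ is decreasing, \eqref{trap} gives
\begin{equation}\label{upper}
w\le W_{a_0/\Lambda}\quad\mbox{in }\cI\cap\{-T\le t\le t_0\}.
\end{equation}

For a lower bound, consider the cylinder $r\le\varrho_0$, $t_0-\tau_0^{1+\gamma}\le t\le t_0$. There $a(t)/a_0\to1$ and $\varrho(t)/\varrho_0\to1$ as $\tau_0\to0$. By \eqref{sand}, the subsolution $\zeta=(z-Z(r/(\Lambda^2a_0)))_+\le1$ vanishes for $r=\varrho_0$. By \eqref{decay},
$$
\zeta(a_0y,t_0)\le C(\varrho_0/a_0)^\mu|y|^{-\mu}\exp(-c\tau_0^{-\gamma})\longrightarrow0\quad\mbox{for }y\neq0 .
$$
As $\Lambda>1$ is arbitrary, $(a_0^\alpha u,a_0^\beta v)(a_0y,t_0)\to W(y)$ for every $y\ne0$. By \eqref{upper} and interior parabolic estimates, these functions are locally equicontinuous. So the convergence is locally uniform in $\R^N$.

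The function $U$ is maximal at the origin, and $u\le C\varrho^{-\alpha}=o(a^{-\alpha})$ for $\varrho\le r\le1$. Using \eqref{upper} again, we find $\sup_{B_1}u(\cdot,t)\sim U(0)a(t)^{-\alpha}$. The same argument applies to $v$, and (i) is proved.

\smallskip
\emph{The critical case.} Here $\kappa_j=R_j^{o(1)}$. By \eqref{lateral}, $z\ge\tau^{\ell-\mu/2+o(1)}$ on $r=\varrho(t)=c_*\sqrt\tau$. Let $s>\ell/\mu$, and choose $\mu'<\mu$ with $\mu'(s-\frac12)>\ell-\frac\mu2$. For $a=\tau_0^s$ and $\tau\ge\tau_0$, Lemma \ref{steady} gives $Z(\varrho(t)/a)\le C\tau^{\mu'(s-1/2)}$. So \eqref{trap} applies with a fixed $t_1$ and all $t_0=-\tau_0$ close to $0$. Together with $w\le\bar w$, it gives $\|u(t_0)\|_\infty\le C\tau_0^{-\alpha s}$.

Conversely, $\|z_{R_j}\|\le R_j^{\sigma_0+o(1)}$ by \eqref{all}. Lemma \ref{smooth} then gives $|z|\le\tau^{\ell+o(1)}r^{-\mu}$ for $r\le\sqrt\tau$. If $1/2<s<\ell/\mu$, it follows that $z\to0$ on $r=\tau^s$, and so $\|u(t)\|_\infty\ge c\tau^{-\alpha s}$. The same bounds hold for $v$, with $\beta$ in place of $\alpha$. This proves (ii).

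\subsection{Below the curve.}
Assume now that \eqref{jl} fails, that is, $m^2-g^2<\sqrt K$. As in \cite[Proposition 2.4]{cdg}, the singular solution is then unstable in a large annulus. We need the following form of this fact. With $s=\log r$ and $\cB=-\partial_s^2+2g\partial_s+m^2-g^2$, we have
$$
A\big(r^{-\lambda_0}f(s)\big)=r^{-\lambda_0-2}\big(pS_1f_2-\cB f_1,\ qS_2f_1-\cB^*f_2\big).
$$
On $(-l,l)$ with Dirichlet conditions, $\cB^{-1}$ is compact in $L^2$ and has a positive kernel. Let $1/\Lambda$ be its norm. Then there are $f_1,f_2>0$, vanishing at $\pm l$, with $\cB f_1=\Lambda f_2$ and $\cB^*f_2=\Lambda f_1$. Testing with $\cos(\pi s/2l)$ gives $\Lambda\le m^2-g^2+O(1/l)$. So $\Lambda<\sqrt K$ for large $l$, and
$$
\varphi=r^{-\lambda_0}\big(\sqrt{pS_1}f_1,\sqrt{qS_2}f_2\big)
$$
satisfies $A\varphi>0$ in the annulus $\mathcal O=\{e^{-l}<r<e^l\}$.

Take a smooth positive radial pair $\varphi_0$ on $\overline{\mathcal O}$ with $A\varphi_0<0$ on $\partial\mathcal O$. For small $c>0$, the pair $\varphi-c\varphi_0$ is negative on $\partial\mathcal O$ and positive on $r=1$, and $A(\varphi-c\varphi_0)>0$ on $\overline{\mathcal O}$. The functions $n_p,n_q$ vanish to second order at $0$. So a small multiple $\zeta\le1/2$ of this pair makes $w_s(1-\zeta)$ a stationary supersolution of \eqref{ple} in $\mathcal O$. Choose $\eta_0>0$ such that $\zeta\le-\eta_0$ on $\partial\mathcal O$.

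Let $w$ be as in (iii), with $x_0=0$. There are $t_0<T$ and a small $R>0$ such that, in $B_{Re^l}$, we have $w\le(1+\eta_0)w_s$ for $t_0\le t<T$ and $w(\cdot,t_0)\le w_s/2$. Comparison in $R\mathcal O$ gives $w\le w_s(1-\zeta(\cdot/R))$. In particular, $w\le(1-c')w_s$ on $\partial B_R\times[t_0,T)$ for some $c'>0$.

Finally, $w_s(\sqrt{r^2+a^2})$ is a bounded stationary supersolution of \eqref{ple} for each $a>0$, because
$$
-\Delta(r^2+a^2)^{-\alpha/2}\ge S_1(r^2+a^2)^{-\alpha/2-1},
$$
and likewise for $\beta$. For small $a$ it lies above $w$ on the parabolic boundary of $B_R\times[t_0,T)$, and hence inside. So $w$ is bounded near $(x_0,T)$, which proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{ahv} D. Andreucci, M. A. Herrero and J. J. L. Vel\'azquez, \emph{Liouville theorems and blow up behaviour in semilinear reaction diffusion systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 1--53.

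\bibitem{caf} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{chs} L. Caffarelli, R. Hardt and L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. 48 (1984), 1--18.

\bibitem{cm} G. Caristi and E. Mitidieri, \emph{Blow-up estimates of positive solutions of a parabolic system}, J. Differential Equations 113 (1994), 265--271.

\bibitem{cdg} W. Chen, L. Dupaigne and M. Ghergu, \emph{A new critical curve for the Lane-Emden system}, arXiv:1302.4685.

\bibitem{collot} C. Collot, \emph{Nonradial type II blow up for the energy-supercritical semilinear heat equation}, Anal. PDE 10 (2017), 127--252.

\bibitem{dmwz} M. del Pino, M. Musso, J. Wei and Y. Zhou, \emph{Collapsing-tube type II blow-up for the energy-supercritical heat equation}, arXiv:2607.16733.

\bibitem{deng} K. Deng, \emph{Blow-up rates for parabolic systems}, Z. Angew. Math. Phys. 47 (1996), 132--143.

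\bibitem{dk} D. Devine and P. Karageorgis, \emph{Stability of positive radial steady states for the parabolic H\'enon-Lane-Emden system}, arXiv:2406.14997.

\bibitem{eh} M. Escobedo and M. A. Herrero, \emph{Boundedness and blow up for a semilinear reaction-diffusion system}, J. Differential Equations 89 (1991), 176--202.

\bibitem{fs} M. Fila and Ph. Souplet, \emph{The blow-up rate for semilinear parabolic problems on general domains}, NoDEA Nonlinear Differential Equations Appl. 8 (2001), 473--480.

\bibitem{hv} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 141--145.

\bibitem{mst} N. Mahmoudi, Ph. Souplet and S. Tayachi, \emph{Improved conditions for single-point blow-up in reaction-diffusion systems}, J. Differential Equations 259 (2015), 1898--1932.

\bibitem{mm} H. Matano and F. Merle, \emph{On nonexistence of type II blowup for a supercritical nonlinear heat equation}, Comm. Pure Appl. Math. 57 (2004), 1494--1541.

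\bibitem{miz} N. Mizoguchi, \emph{Type-II blowup for a semilinear heat equation}, Adv. Differential Equations 9 (2004), 1279--1316.

\bibitem{seki} Y. Seki, \emph{Type II blow-up mechanisms in a semilinear heat equation with critical Joseph-Lundgren exponent}, J. Funct. Anal. 275 (2018), 3380--3456.

\bibitem{sz} J. Serrin and H. Zou, \emph{Existence of positive solutions of the Lane-Emden system}, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), suppl., 369--380.

\bibitem{souplet} Ph. Souplet, \emph{Single-point blow-up for a semilinear parabolic system}, J. Eur. Math. Soc. 11 (2009), 169--188.

\end{thebibliography}

\end{document}
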